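\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\wh}{\widehat}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\oeta}{\overline{\eta}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Id}{Id}

\title{Real embeddings, sphere bundles\\ and the $\eta$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Bismut-Zhang localization formula for
$\eta$-invariants. One bordism replaces the ambient manifold by a
sphere bundle, where the formula follows from the
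Atiyah-Patodi-Singer theorem and a fibrewise symmetry. Neither
analytic localization nor the Freed-Melrose index theorem is needed.
\end{abstract}

\section{Introduction}\label{s1}

The index of a Dirac operator on a manifold with boundary differs
from the integral of the index form by a spectral invariant of the
boundary, discovered by Atiyah, Patodi and Singer \cite{APS}. It is
defined as follows. Let $D^E$ be the Dirac operator of a closed odd
dimensional Riemannian spin manifold, twisted by a Hermitian bundle
$E$ with Hermitian connection. The sum
$\sum{\rm sgn}(\lambda)|\lambda|^{-s}$ over its nonzero eigenvalues
has a meromorphic continuation which is regular at $s=0$. With
$\eta(D^E)$ the value at that point, the reduced $\eta$-invariant is
\begin{align}
\oeta(D^E)=\tfrac12\left(\eta(D^E)+\dim\ker D^E\right).
\end{align}

Consider an embedding $Y\subset X$ of two such manifolds, a bundle
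$\mu$ on $Y$, and a geometric representative $\xi_+-\xi_-$ of its
Atiyah-Hirzebruch direct image \cite{AH}. The localization formula
of Bismut and Zhang \cite{BZ} says that, modulo integers,
$\oeta(D^{\xi_+})-\oeta(D^{\xi_-})-\oeta(D^\mu)$ is a local
expression involving a Chern-Simons current.

The original proof uses the analysis of Bismut and Lebeau \cite{BL},
and so does Liu's extension to equivariant families \cite{L}. A
second proof came in two stages. Zhang \cite{Z} observed that some
number $k$ of copies of $(Y,\mu)$ bound, and deduced the formula for
certain embeddings into spheres from the mod $k$ index theorem of
Freed and Melrose \cite{FM}. Feng, Xu and Zhang \cite{FXZ} then
reduced the general case to Zhang's. Their reduction requires a
Riemann-Roch formula for the currents of two successive embeddings,
a theorem of Bismut and Cheeger \cite[Theorem 2.28]{BC}, and a
treatment of embeddings between spheres based on Bott periodicity.

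Here we give a proof which needs none of these results. It has two
steps.
\begin{itemize}
\item Removing a tube around $Y\times\{0\}$ from a cylinder over $X$
gives a bordism from the given direct image to a standard one on the
sphere bundle of $N\oplus{\bf R}$, where $N$ is the normal bundle.
The error in the formula is a bordism invariant modulo ${\bf Z}$.
\item Some number $k$ of copies of $(Y,N,\mu)$ bound, and the
standard direct image extends over the bounding manifold. So $k$
times the error is a difference of indices. A symmetry along the
spheres shows that this difference is divisible by $k$.
\end{itemize}
The tools are the three classical facts listed in Section \ref{2a},
the Lichnerowicz formula and the Hodge theorem on a round sphere,
and the transgression formula for the current. No limit of operators
is taken, and the current of the sphere bundle is never evaluated.

The individual devices come from earlier work. The use of $k$ copies
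is Zhang's. Lemma \ref{boundary} is a computation made in \cite{Z}
and, for cylinders, in \cite[Section 3.1]{FXZ}, where one also finds
the error term $H$ and a normal form near $Y$. The sphere bundle is
the vector bundle modification of Baum and Douglas \cite{BD}, and
combining it with a bordism is a familiar route to the index theorem
on closed manifolds \cite{BvE}. The fibrewise cancellation goes back
to the multiplicativity of the index \cite{AS}, and we follow the
version of Baum, Higson and Schick
\cite[Propositions 3.6 and 3.11]{BHS}. Invariance under vector
bundle modification was proved for relative $\eta$-invariants by
Higson and Roe \cite[Proposition 6.6]{HR}, and for the $K$-homology
classes of ${\bf Z}/k$-manifolds by Deeley \cite{D}. Our
contribution is to pass to the sphere bundle \emph{before} taking
$k$ copies. This covers all embeddings at once, and the only mod $k$
index which occurs can be computed by hand.

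Section \ref{s2} fixes the setting and states the formula. Section
\ref{s3} contains the proof.

\section{Direct images and the localization formula}\label{s2}

We collect the classical facts in Section \ref{2a}, define direct
images and their currents in Section \ref{2b}, and state the theorem
in Section \ref{2c}. Manifolds are compact, oriented and spin.
Connections preserve metrics, and are omitted from the notation for
the Chern-Weil forms $\Ah$ and $\ch$. On a manifold with boundary,
all data are required to be products on a collar.

\subsection{Manifolds with boundary}\label{2a}

Let $M$ be even dimensional, and let $u$ be the inward coordinate on
the collar. We consider operators $Q$ which differ from a twisted
Dirac operator $D^E$ by an odd self-adjoint bundle endomorphism, and
which on the collar have the form
\begin{align}\label{collar}
Q=c(\partial_u)(\partial_u+A),
\end{align}
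with $A$ self-adjoint and independent of $u$. Let $A_+$ be the
restriction of $A$ to even sections. The Atiyah-Patodi-Singer index
is
\begin{align}
\ind Q=\dim\cN_+-\dim\cN_-.
\end{align}
Here $\cN_+$ (resp.\ $\cN_-$) is the finite dimensional space of
smooth even (resp.\ odd) solutions of $Qs=0$ whose boundary values
are orthogonal to the eigenspaces of $A$ with eigenvalue $\geq0$
(resp.\ $>0$). As usual, $\partial M$ has the Stokes orientation,
and odd dimensional spinors are normalized so that for $Q=D^E$ the
operator $A_+$ is the Dirac operator $D^E_{\partial M}$.

\medskip\noindent
(a) \emph{The index theorem} \cite[(4.3)]{APS}:
\[
\ind D^E=\int_M\Ah(TM)\ch(E)-\oeta(D^E_{\partial M}).
\]

\noindent
(b) \emph{Along a smooth path of operators $Q$, the index changes by
minus the spectral flow of $A_+$} (see \cite[Theorem 1.2]{DZ}). This
is just the local constancy of the Fredholm index when the spectrum
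of $A_+$ is cut at a point which is not an eigenvalue. In
particular, if the path $A_+$ is a direct sum of $k$ copies of one
path, then $\ind Q$ is constant modulo $k$.

\medskip\noindent
(c) \emph{Let $K$ be a compact connected Lie group and $Y$ a closed
odd dimensional spin manifold with a principal $K$-bundle. For some
$k\geq1$, the union of $k$ copies of $Y$ bounds a spin manifold over
which the bundle extends.} Indeed, by the theorems of Thom and
Serre,
$\Omega^{\Spin}_*(BK)\otimes{\bf Q}\simeq H_*(B{\Spin}\times BK;{\bf Q})$
(see \cite{S}), and the right side vanishes in odd degrees.

\subsection{Direct images and their Chern-Simons currents}\label{2b}

Let $Y\subset X$ be a Riemannian embedding of even codimension. Its
normal bundle $N$ inherits a metric, a connection $\nabla^N$ and a
spin structure. Let $S^*(N)=S^*_+(N)\oplus S^*_-(N)$ be the dual
spinor bundle, with grading operator $\tau$. For $z\in N$ let
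$\tilde c(z)$ be the transpose of Clifford multiplication, and put
\begin{align}
\sigma(z)=\tau\,\tilde c(z).
\end{align}
This operator is odd and self-adjoint, and $\sigma(z)^2=|z|^2$.

Let $\mu$ be a Hermitian bundle with connection on $Y$. A
\emph{direct image} of $\mu$ consists of Hermitian bundles $\xi_\pm$
with connections on $X$ and a bundle map $v:\xi_+\to\xi_-$, subject
to the following conditions (\cite[(1.10)--(1.12)]{BZ},
\cite[Section 2.2]{FXZ}).
\begin{enumerate}
\item[1)] The map $v$ is invertible off $Y$ and has locally constant
rank on $Y$.
\item[2)] There are given isomorphisms
$\ker v|_Y\simeq S^*_+(N)\otimes\mu$ and
$\coker v|_Y\simeq S^*_-(N)\otimes\mu$. Under them the derivative of
$v$ in the direction $z\in N$, viewed as a map $\ker v\to\coker v$,
is $\sigma(z)$.
\item[3)] When $\coker v$ is identified with $\ker v^*$, these
isomorphisms preserve metrics and connections. The kernels carry the
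connections obtained from $\xi_\pm|_Y$ by orthogonal projection.
\end{enumerate}
We write $\cD$ for the whole collection of data, including $X$, $Y$
and $\mu$.

\begin{Rem}\label{extend}
Conditions 1) and 2) involve no geometry except the metric on
$N=TX|_Y/TY$. Whenever they hold, the remaining geometry can be
chosen so that 3) holds, extending any such choice on a collar of
$\partial X$. To see this, choose in turn a metric on $X$ inducing
that of $N$, a metric and connection on $\mu$, metrics on $\xi_\pm$,
and connections on $\xi_\pm$. At each stage the constraint is
locally solvable and convex (for a prescribed quotient metric, pass
to the dual metric), so a partition of unity applies.
\end{Rem}

Put $V=v+v^*$ on the graded bundle $\xi=\xi_+\oplus\xi_-$, and let
$\varphi$ multiply $j$-forms by $(2\pi i)^{-j/2}$. The
\emph{Chern-Simons current} of $\cD$ is
\begin{align}\label{gamma}
\gamma^{\xi,V}=\frac1{\sqrt{2\pi i}}\int_0^\infty\varphi\,
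{\rm Tr}_s\left[V\exp\left(-(\nabla^\xi+\sqrt T\,V)^2\right)\right]
\frac{dT}{2\sqrt T}.
\end{align}
For $X$ closed, of either parity, the integral converges as a
current, and
\begin{align}\label{trans}
d\gamma^{\xi,V}=\ch(\xi_+)-\ch(\xi_-)-\Ah(N)^{-1}\ch(\mu)\,\delta_Y
\end{align}
by \cite[Definition 1.3 and Theorem 1.4]{BZ}. This is a local
statement about finite rank bundles, in which no Dirac operator
appears. We take nothing else from \cite{BZ}.

\subsection{The formula of Bismut and Zhang}\label{2c}

Let $\kappa$ be the Chern-Simons form of $\Ah$ along the line
segment from $\nabla^{TY}\oplus\nabla^N$ to $\nabla^{TX}|_Y$. Thus
\begin{align}\label{kappa}
d\kappa=\Ah(TX)|_Y-\Ah(TY)\Ah(N).
\end{align}

\begin{thm}[Bismut-Zhang {\cite[Theorem 2.2]{BZ}}]\label{main}
Let $X$ and $Y$ be closed and odd dimensional. Every direct image of
$\mu$ satisfies, modulo ${\bf Z}$,
\begin{align}\label{BZ}
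\oeta(D^{\xi_+})-\oeta(D^{\xi_-})\equiv\oeta(D^\mu)
+\int_X\Ah(TX)\gamma^{\xi,V}+\int_Y\kappa\,\Ah(N)^{-1}\ch(\mu).
\end{align}
\end{thm}

\begin{Rem}
For a totally geodesic embedding $\kappa=0$, and (\ref{BZ}) is
\cite[Theorem 2.1]{FXZ}. Keeping $\kappa$ saves us from having to
make our bordisms totally geodesic.
\end{Rem}

\section{A proof of Theorem \ref{main}}\label{s3}

Let $H(\cD)$ be the left side of (\ref{BZ}) minus the right side,
\emph{not} reduced modulo ${\bf Z}$. We must show that it is an
integer.

The number $H$ is additive under disjoint union. It is unchanged by
adding to $(\xi_+,\xi_-,v)$ a \emph{trivial summand} $(L,L,\Id)$,
with the same metric and connection on both copies of $L$. Indeed,
the two new $\eta$-invariants cancel. Moreover $V$ is parallel on
this summand, so the exponential in (\ref{gamma}) preserves each
copy of $L$, and the supertrace vanishes.

Section \ref{3a} computes $H$ for a boundary. Section \ref{3b}
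constructs the standard direct image on a sphere bundle, and Section
\ref{3c} proves the theorem for it. Section \ref{3d} supplies the
bordism which gives the general case.

\subsection{The value of $H$ on a boundary}\label{3a}

\begin{lemma}\label{boundary}
Suppose that $\cD$ is the boundary of a direct image
$(\wh\xi_+,\wh\xi_-,\wh v)$ of $\wh\mu$ for an embedding
$\wh Y\subset\wh X$ of even dimensional manifolds. Then
\begin{align}\label{Hind}
H(\cD)=\ind D^{\wh\mu}-\ind D^{\wh\xi_+}+\ind D^{\wh\xi_-}.
\end{align}
In particular $H(\cD)\in{\bf Z}$.
\end{lemma}

\noindent{\it Proof.}
Let $\rho$ be a function on $\wh X$ which vanishes near the
boundary, depends only on $u$ on the collar, and equals $1$
elsewhere. Apply (\ref{trans}) on the double of $\wh X$ to the test
form $\rho\,\Ah(T\wh X)$. On the collar the current and the
characteristic forms are pulled back from the boundary. In
particular the characteristic forms have no component of top degree
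there, and we obtain
\[
\int_X\Ah(TX)\gamma^{\xi,V}
=\int_{\wh X}\Ah(T\wh X)\left(\ch(\wh\xi_+)-\ch(\wh\xi_-)\right)
-\int_{\wh Y}\Ah(T\wh X)\Ah(\wh N)^{-1}\ch(\wh\mu).
\]
By (\ref{kappa}) and Stokes' theorem, the last integral equals
\[
\int_{\wh Y}\Ah(T\wh Y)\ch(\wh\mu)+\int_Y\kappa\,\Ah(N)^{-1}\ch(\mu).
\]
Now apply (a) to $\wh\xi_+$, $\wh\xi_-$ and $\wh\mu$.\quad Q.E.D.

\subsection{The standard direct image on a sphere bundle}\label{3b}

Fix $l\geq1$ and $r>0$. The group $G=\Spin(2l)$ acts on the round
sphere
\[
F=\left\{(z,t)\in{\bf R}^{2l}\oplus{\bf R}:|z|^2+t^2=r^2\right\}
\]
and fixes the poles $\pm n$, where $n=(0,r)$. Orient $F$ by
$T_nF={\bf R}^{2l}$. On the dual spinor module
$\Delta=\Delta_+\oplus\Delta_-$ of ${\bf R}^{2l}$, consider the
self-adjoint involutions
\[
\theta(z,t)=(\sigma(z)+t\tau)/r,\qquad (z,t)\in F.
\]
Let $\beta_+\subset F\times\Delta$ be the $+1$ eigenbundle of
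$\theta$, let $\beta_-=F\times\Delta_-$, and let
$b:\beta_+\to\beta_-$ be $2r$ times the orthogonal projection. All
three are $G$-equivariant.

Away from $n$, the map $b$ is an isomorphism. Away from $-n$, the
map $\frac12(1+\theta):\Delta_+\to\beta_+$ is an isomorphism, equal
to the identity at $n$, and its composition with $b$ is $\sigma(z)$.
Hence
\begin{align}\label{charts}
(\beta_+,\beta_-,b)\simeq
\begin{cases}
(\Delta_+,\Delta_-,\sigma(z))&\text{on }F\setminus\{-n\},\\
(\Delta_-,\Delta_-,\Id)&\text{on }F\setminus\{n\},
\end{cases}
\end{align}
and the two descriptions of $\beta_+$ are glued by $\sigma(z)$.

The operators $i\sigma(z)$ and $i\tau$ satisfy the Clifford
relations of ${\bf R}^{2l+1}$. They extend the action of $G$ on
$\Delta$ to $\Spin(2l+1)$, with $g\theta(x)g^{-1}=\theta(gx)$. Since
$\theta(n)=\tau$, the map $[g,a]\mapsto(gn,ga)$ is an equivariant
isometry
\[
S^*_+(TF)=\Spin(2l+1)\times_G\Delta_+\longrightarrow\beta_+.
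\]
We give $\beta_+$ the resulting Levi-Civita connection, and
$\beta_-$ the trivial connection.

\begin{lemma}\label{kernel}
On $F$, the kernel of $D^{\beta_-}$ is zero, and the kernel of
$D^{\beta_+}$ is spanned by one even $G$-invariant section.
\end{lemma}

\noindent{\it Proof.}
The bundle $\beta_-$ is flat and $F$ has positive scalar curvature,
so the first claim follows from the Lichnerowicz formula. Under
$S(TF)\otimes S^*(TF)\simeq\Lambda^*(T^*F)\otimes{\bf C}$, the Dirac
operator twisted by $S^*(TF)$ is $d+d^*$ (see \cite[Chapter II]{LM}).
Its kernel is spanned by $1$ and the volume form, or equivalently by
the identity endomorphisms of $S_+(TF)$ and $S_-(TF)$. The part
lying in $S(TF)\otimes S^*_+(TF)$ is spanned by
$\Id_{S_+(TF)}$.\quad Q.E.D.

\medskip
Now let $Y$ be any Riemannian spin manifold, possibly with boundary,
carrying a principal $G$-bundle $P$ and a Hermitian bundle $\mu$,
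both with connections. Set
\[
\pi:\Sigma=P\times_GF\to Y,\qquad
\xi_\pm=(P\times_G\beta_\pm)\otimes\pi^*\mu,\qquad v=b\otimes\Id.
\]
The connection on $P$ gives a splitting
$T\Sigma=\pi^*TY\oplus(P\times_GTF)$, and hence a metric and a spin
structure on $\Sigma$. On $P\times_G\beta_\pm$ we differentiate by
the connection of $P$ horizontally and by that of $\beta_\pm$
vertically.

Embed $Y$ in $\Sigma$ as the horizontal section $P\times_G\{n\}$.
Its normal bundle is $N=P\times_G{\bf R}^{2l}$. Horizontal transport
is an isometry between fibres, so the Koszul formula shows that the
vertical part of $\nabla^{T\Sigma}_UW$ is $[U,W]$ when $U$ is a
horizontal lift and $W$ is vertical. Thus $\nabla^N$ is the
connection induced by $P$. Along $Y$ we have $v=0$ and
$\xi_\pm=S^*_\pm(N)\otimes\mu$, with their metrics and connections.
Together with (\ref{charts}), this verifies 1)--3). We denote this
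direct image by $\cD(Y,P,\mu)$.

\subsection{The formula for sphere bundles}\label{3c}

\begin{prop}\label{sphere}
If $Y$ is closed and odd dimensional, then
$H(\cD(Y,P,\mu))\in{\bf Z}$.
\end{prop}

\noindent{\it Proof.}
We may assume $Y$ connected. By (c) with
$K=G\times U({\rm rk}\,\mu)$, some $k\geq1$ copies of $(Y,P,\mu)$
bound a triple $(\wh Y,\wh P,\wh\mu)$. Extend the metrics and
connections over it. The boundary of $\cD(\wh Y,\wh P,\wh\mu)$ then
consists of $k$ copies of $\cD(Y,P,\mu)$, so the right side of
(\ref{Hind}) equals $kH(\cD(Y,P,\mu))$. It therefore suffices to
prove
\begin{align}\label{modk}
\ind D^{\wh\xi_+}\equiv\ind D^{\wh\mu},\qquad
\ind D^{\wh\xi_-}\equiv0\pmod k.
\end{align}

Let $\beta$ be either $\beta_+$ or $\beta_-$, let $E$ be the
corresponding bundle $\wh\xi_\pm$ on $\wh\Sigma=\wh P\times_GF$, and
write $D_F$ for the Dirac operator of $F$ twisted by $\beta$.
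Sections of $S(T\wh\Sigma)\otimes E$ are the same as sections over
$\wh Y$ of
\begin{align}\label{push}
S(T\wh Y)\otimes\wh\mu\otimes
\left(\wh P\times_G\Gamma(F,S(TF)\otimes\beta)\right).
\end{align}
Let $\tau_1$ and $\tau_2$ be the gradings of $S(T\wh Y)$ and
$S(TF)$. The total grading is $\tau_1\tau_2$. A horizontal vector
$f$ acts by $c(f)$, and a vertical vector $e$ by $\tau_1c(e)$.

Let $D_h=\sum_jc(f_j)\nabla_{f_j}$ be the Dirac operator of $\wh Y$
on (\ref{push}), where the last factor has the connection induced by
$\wh P$. It anticommutes with $\tau_1$. It commutes with the
$G$-invariant fibrewise operators $\tau_2$, $D_F$ and $\Pi$, where
$\Pi$ is the orthogonal projection onto $\ker D_F$. Put
\begin{align}
Q=D_h+\tau_1D_F.
\end{align}
This is an odd, formally self-adjoint differential operator on
$\wh\Sigma$ with the same principal symbol as $D^E$. On the collar
write $D_h=c(\partial_u)\partial_u+D_h'$. Then $Q$ has the form
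(\ref{collar}), with
\begin{align}\label{A}
A=-c(\partial_u)(D_h'+\tau_1D_F),\qquad A^2=(D_h')^2+D_F^2.
\end{align}
Along the line segment from $D^E$ to $Q$, the boundary operator is
the same on all $k$ copies of $\Sigma$. By (b),
\begin{align}\label{DQ}
\ind D^E\equiv\ind Q\pmod k.
\end{align}

We compute $\ind Q$ exactly. The projection $\Pi$ commutes with $Q$,
$A$ and the grading, so it splits the spaces $\cN_\pm$ of $Q$. By
Lemma \ref{kernel}, the image of $\Pi$ is zero if $\beta=\beta_-$.
If $\beta=\beta_+$, the image is $\Gamma(S(T\wh Y)\otimes\wh\mu)$
with its usual grading, and $Q$ acts on it as $D^{\wh\mu}$. So the
image of $\Pi$ contributes $0$ or $\ind D^{\wh\mu}$ respectively.

It remains to see that the spaces $\cN'_\pm=\cN_\pm\cap\ker\Pi$ have
equal dimensions. By (\ref{A}), $\ker A$ lies in the image of $\Pi$.
Hence $\cN'_+$ and $\cN'_-$ are defined by the same boundary
condition, namely orthogonality to the positive eigenspaces of $A$.
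Consider the fibrewise operator
\begin{align}
J=\tau_1\tau_2D_F.
\end{align}
It is odd and formally skew-adjoint, and it anticommutes with each
of $D_h$, $D_h'$, $c(\partial_u)$ and $\tau_1D_F$. So it
anticommutes with $Q$ and commutes with $A$, and it therefore
preserves both the equation $Qs=0$ and the boundary condition. It
also maps $\ker\Pi$ injectively into itself. Thus $J$ injects
$\cN'_+$ into $\cN'_-$ and $\cN'_-$ into $\cN'_+$. With (\ref{DQ}),
this proves (\ref{modk}).\quad Q.E.D.

\subsection{A bordism to the sphere bundle, and the end of the
proof}\label{3d}

Let $\cD$ be any direct image as in Theorem \ref{main}, and let $P$
be the spin frame bundle of $N$.

We first simplify $v$ near $Y$. Identify a neighbourhood of $Y$ with
a disc bundle in $N$ by the exponential map. Along $Y$ there are
orthogonal splittings $\xi_\pm=(S^*_\pm(N)\otimes\mu)\oplus L_\pm$,
which we extend by radial parallel transport. By 1) and 2),
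\[
v=\begin{pmatrix}\sigma(z)+a&p\\ q&h\end{pmatrix},\qquad
a=O(|z|^2),\quad p,q=O(|z|),
\]
with $h$ invertible for small $z$. Setting
$a'=a-ph^{-1}q=O(|z|^2)$, we have
\[
\begin{pmatrix}1&-ph^{-1}\\0&h^{-1}\end{pmatrix}v
\begin{pmatrix}1&0\\-h^{-1}q&1\end{pmatrix}
=\begin{pmatrix}\sigma(z)+a'&0\\0&1\end{pmatrix}.
\]
Near $Y$ we may therefore identify $\xi_\pm$ with the pull-back of
$(S^*_\pm(N)\otimes\mu)\oplus L$, where $L=L_+$, so that
$v=(\sigma(z)+a')\oplus\Id_L$. These identifications need not be
unitary, but they respect the isomorphisms in 2). Choose $r>0$ so
that for $|z|\leq4r$ they are defined and $|a'|\leq|z|/2$.

Pull $\xi_\pm$ back to the cylinder $X\times[-4r,4r]$, with second
coordinate $t$. For $R\leq 3r$ let $B_R=\{|z|^2+t^2<R^2\}$, a tube
around $Y\times\{0\}$. Take a smooth function $0\leq\chi\leq1$,
supported in $B_3{}_r$ and equal to $1$ on $B_{2r}$, and define
\[
w=\big(\sigma(z)+(1-\chi)a'\big)\oplus\Id_L\ \text{ on }B_{3r},
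\qquad w=v\ \text{ elsewhere}.
\]
The map $w$ is invertible off $Y\times[-4r,4r]$, and agrees with $v$
to first order along it. On $B_{2r}$ it equals
$\sigma(z)\oplus\Id_L$.

Now set
\[
\wh X=\big(X\times[-4r,4r]\big)\setminus B_r,\qquad
\wh Y=Y\times[r,4r],\qquad Y'=Y\times[-4r,-r],
\]
oriented so that the boundary of $(\wh X,\wh Y)$ at $t=4r$ is
$(X,Y)$. Let $\wh\mu$ be the pull-back of $\mu$, and define
\begin{align}\label{glue}
(\wh\xi_+,\wh\xi_-,\wh v)=
\begin{cases}
(\xi_+,\xi_-,w)&\text{on }\wh X\setminus Y',\\
(\xi_-,\xi_-,\Id)&\text{on }\wh X\setminus\wh Y.
\end{cases}
\end{align}
On the overlap, the two descriptions of $\wh\xi_+$ are glued by the
isomorphism $w$. These data satisfy 1) and 2) for
$\wh Y\subset\wh X$, with the normal metric pulled back from $N$.
The boundary has three parts, on which we choose the geometry as
follows.
\begin{enumerate}
\item[(i)] At $t=4r$ we have $\cD$, with its given geometry.
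\item[(ii)] At $t=-4r$ the submanifold is empty, and the data are
$(\xi_-,\xi_-,\Id)$. We regard them as a trivial summand, so that
$H=0$.
\item[(iii)] The remaining part is $\partial B_r=P\times_GF$. It
meets $\wh Y$ in the section of north poles, which as a boundary
component of $\wh Y$ is the oppositely oriented manifold $-Y$.
Comparing (\ref{glue}) with (\ref{charts}), we find the bundles and
the map of $\cD(-Y,P,\mu)$, plus a trivial summand
$(\pi^*L,\pi^*L,\Id)$. The orientations and spin structures agree
too, because they agree along the section and the fibres are simply
connected. We use the geometry of Section \ref{3b}, so that
$H\in{\bf Z}$ by Proposition \ref{sphere}.
\end{enumerate}
In (iii) the components of $Y$ are treated separately. Over a
component of codimension zero, $\partial B_r$ is two copies of that
component. Up to trivial summands they carry $(\mu,0,0)$ and the
zero data, and $H\in{\bf Z}$ is immediate.

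The data (\ref{glue}) are products near (i) and (ii). Near (iii),
take a collar inside $B_{2r}$ whose lines lie in the fibres of
$N\oplus{\bf R}$ and are parallel to the $t$-axis near $\wh Y$. The
bundle $\wh\xi_-$ is pulled back from $Y$ there, so it is a product.
Off $\wh Y$, transfer this product structure to $\wh\xi_+$ by
$\wh v$. It extends across $\wh Y$, since
$\wh v=\sigma(z)\oplus\Id_L$ is independent of $t$ near $\wh Y$. So
the data are products near (iii) as well.

By Remark \ref{extend}, the boundary geometry extends to make
(\ref{glue}) a direct image of $\wh\mu$. By Lemma \ref{boundary},
the values of $H$ on (i), (ii) and (iii) add up to an integer. The
last two are integers, and hence $H(\cD)\in{\bf Z}$. This proves
Theorem \ref{main}.\quad Q.E.D.

\end{document}
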